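\documentclass[reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{corollarya}[theorema]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf{x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CAT}{\mathrm{CAT}(-1)}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Precise asymptotics for fixed genus]{Precise Asymptotics for Elements and Conjugacy Classes of Fixed Genus in Hyperbolic Groups}
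\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chakraborty, Choi and Nag determined, up to bounded factors, how many elements and conjugacy classes of a hyperbolic group have length at most $L$ and a given commutator length or square length. They asked for precise asymptotics. We obtain these for every geometric action. The leading coefficient is always an almost periodic function of $L$. It is periodic for word metrics. It is constant for $\CAT$ spaces with non-arithmetic length spectrum, and we give a formula for it that covers all closed negatively curved manifolds. Examples show that the coefficient need not be periodic in general, and that even the proposed exponential rate is wrong for some Fuchsian groups with cusps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The prime geodesic theorems of Huber and Margulis have many refinements in which the geodesics satisfy a topological constraint. Here the constraint is the least genus of a surface that the geodesic bounds. For an element $g$ of a group, let $\genus^+(g)$ be the least number of commutators, and $\genus^-(g)$ the least number of squares, whose product is $g$. Both depend only on the conjugacy class $[g]$. Park \cite{Pa} counted the classes of commutators in free groups and in free products of two finite groups. For surfaces, Erlandsson and Souto treated every orientable genus.

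\begin{theorem}[\cite{ES}]\label{thm:ES}
On a closed oriented hyperbolic surface $\Sigma$, the number of oriented closed geodesics of commutator length $n$ and length at most $L$ is asymptotic to
\[
\frac{2}{12^n\,n!\,(3n-2)!\,\vol(T^1\Sigma)^{2n-1}}\,L^{6n-4}e^{L/2}.
\]
\end{theorem}

Now let a non-elementary group $G$ act properly by isometries on a proper geodesic space $X$ with basepoint $o$. Put $|g|=d(o,go)$, and suppose that the exponential growth rate $h$ of $\#\{g:|g|\le L\}$ is finite. A conjugacy class has two natural lengths,
\[
l_o([g])=\min_{u\in G}|u^{-1}gu|,\qquad l_X([g])=\inf_{z\in X}d(z,gz).
\]
Let $B_n^\pm(L)$ and $\mathcal C_n^\pm(L)$ be the sets of elements and of conjugacy classes with $\genus^\pm=n$ and length at most $L$. Unless stated otherwise, our results hold for both lengths. We write $Z(L)$ for any one of the counts $|B_n^\pm(L)|$, $|\mathcal C_n^\pm(L)|$ with $n\ge1$, and set
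\[
k=\begin{cases}2n&\text{for the sign }+,\\ n&\text{for the sign }-,\end{cases}
\qquad
\alpha=\begin{cases}3k-2&\text{for elements},\\ 3k-4&\text{for classes}.\end{cases}
\]
Chakraborty, Choi and Nag, who use the length $l_o$, asked the following.

\begin{question}[{\cite[Questions 1.1 and 1.2]{CCN}}]\label{q}
Is $Z(L)\sim cL^{a}e^{hL/2}$ for some integer $a$ and some $c>0$?
\end{question}

Their main theorem is that $Z(L)\asymp L^\alpha e^{hL/2}$ when $X$ is a Cayley graph of a hyperbolic group, and they note that their method extends to geometric actions. For a free group with a free basis, they compute the limit of $Z(L)/(L^\alpha e^{hL/2})$ along even $L$.

\subsection{Main results}

We replace these two-sided bounds by asymptotic formulas for all hyperbolic groups, with or without torsion. A function on $\R$ is \emph{Stepanov almost periodic} if it is a limit of trigonometric polynomials in the norm $\|f\|_S=\sup_L\int_L^{L+1}|f|$. This norm allows jumps, which occur already for Cayley graphs.

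\begin{theorema}\label{A}
Let a non-elementary hyperbolic group $G$ act geometrically on a proper geodesic space. For each count $Z$ there is a Stepanov almost periodic function $c$, bounded between two positive constants, such that
\[
\lim_{L\to\infty}\int_L^{L+1}\Big|\frac{Z(t)}{t^\alpha e^{ht/2}}-c(t)\Big|\,dt=0.
\]
\end{theorema}

For word metrics we obtain a pointwise formula with an error term.

\begin{theorema}\label{B}
Let $X$ be a Cayley graph of a non-elementary hyperbolic group. There is an integer $q\ge1$, depending only on $X$, with the following property. For each count $Z$ there is a function $c:\Z\to(0,\infty)$ of period $2q$ such that, for integers $L\to\infty$,
\[
Z(L)=\Big(c(L)+O\Big(\frac{\log L}{L}\Big)\Big)L^\alpha e^{hL/2}.
\]
For $\mathcal C_1^-$ the term $O(\log L/L)$ is to be replaced by $o(1)$.
\end{theorema}

Periodicity cannot be avoided, since products of squares in a free group have even length.

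Suppose next that $X$ is $\CAT$. Let $\mu$ be the Patterson--Sullivan measure and $(\xi|\eta)$ the Gromov product, both based at $o$. The measures
\[
e^{2h(\xi|\eta)}\,d\mu(\xi)\,d\mu(\eta)\,ds
\quad\text{and}\quad
e^{h[(\xi|\eta)+(\eta|\zeta)+(\zeta|\xi)]}\,d\mu(\xi)\,d\mu(\eta)\,d\mu(\zeta),
\]
on parametrized geodesic lines and on ordered triples of distinct boundary points, are $G$-invariant. Let $\Theta_2$ and $\Theta_3$ be the masses of their quotients by $G$, and put $\Theta_1=\mu(\partial X)$. As in \cite{CCN}, $\mathcal N^\pm_{\rm pre}(n)$ is the number of maximal pre-Wicks forms and $\mathfrak M_n^\pm$ is the mass of the maximal Wicks forms (see Section \ref{sec:prelim}).

\begin{theorema}\label{C}
Let a non-elementary group $G$ act geometrically on a proper $\CAT$ space, and suppose that the numbers $l_X([g])$ generate a dense subgroup of $\R$. Then for each count there is $c>0$ with $Z(L)\sim cL^\alpha e^{hL/2}$. If $G$ has no non-trivial finite normal subgroup, then
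\[
c=\frac{\mathcal N^\pm_{\rm pre}(n)\,\Theta_1\,\Theta_3^{2k-1}}{2^\alpha\,\alpha!\,h\,\Theta_2^{3k-1}}\ \text{ for elements},
\qquad
c=\frac{\mathfrak M_n^\pm\,\Theta_3^{2k-2}}{2^\alpha\,\alpha!\,h\,\Theta_2^{3k-3}}\ \text{ for classes with $k\ge2$}.
\]
The second formula is for $l_X$. For $l_o$ it is multiplied by $e^{-h\kappa}$, where $\kappa=\inf_{\xi,\eta\in\partial X}(\xi|\eta)$.
\end{theorema}

Each trivalent vertex of a Wicks form thus contributes $\Theta_3$, and each edge contributes $1/\Theta_2$. After rescaling, the theorem applies to every closed negatively curved manifold, because the geodesic flow is mixing. Write $s_j$ for the volume of the unit $j$-sphere, with $s_0=2$.

\begin{corollarya}\label{D}
In a closed hyperbolic manifold $M$ of dimension $d\ge2$, the number of oriented closed geodesics of commutator length $n$ and length at most $L$ is asymptotic to
\[
\frac{2}{(d-1)\,12^n\,n!\,(3n-2)!}\Big(\frac{2^{d-4}s_{d-2}^2}{\vol(T^1M)}\Big)^{2n-1}L^{6n-4}e^{(d-1)L/2}.
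\]
\end{corollarya}

The case $d=2$ is Theorem \ref{thm:ES}. Our last result shows that almost periodicity in Theorem \ref{A} cannot be improved to periodicity, and that cocompactness cannot be dropped.

\begin{theorema}\label{E}
\leavevmode
\begin{enumerate}[font=\normalfont]
\item There is a geometric action of $F_2$ on a proper geodesic space whose stable translation lengths generate a dense subgroup of $\R$, but for which none of the functions $c$ in Theorem \ref{A} is periodic. Here classes are measured by $l_o$.
\item There is a free Fuchsian group of rank two, acting on $\mathbb H^2$ with $h\le 7/10$, for which $B_1^+(L)$, $\mathcal C_1^+(L)$, $B_2^-(L)$ and $\mathcal C_2^-(L)$ all have $\gtrsim e^{3L/8}$ members. So their exponential growth rates exceed $h/2$.
\end{enumerate}
\end{theorema}

\begin{remark}
In their setting, Erlandsson and Souto expect a relative error of order $1/L$. We do not remove the logarithm from Theorem \ref{B}, and we do not treat non-uniform lattices.
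\end{remark}

\subsection{Overview of proofs}

We follow the general plan of \cite{ES} and \cite{CCN}. An element of genus $n$ is the boundary of a labelled graph, a typical one comes from an essentially unique trivalent graph, and such graphs can be counted edge by edge. Counting them by equidistribution of lattice points is the method of \cite{ES}, whose last section discusses weakening the hypotheses on $\Sigma$. See \cite{Bo} for a related count of free subgroups.

The difficulty in a general space is that a bounded error in length changes the count by a bounded factor. We therefore record the \emph{profile} of each edge label $x$, which is the function $d(z,xz')-|x|$ for $z,z'$ near $o$. The exact length of the boundary is a function of the lengths and profiles of the labels (Section \ref{sec:eff}). So is the weight that corrects for multiple counting (Section \ref{sec:mult}). Profiles compose by min-plus products, and the non-expansiveness of these products forces their distribution to be asymptotically almost periodic (Section \ref{sec:prof}). Section \ref{sec:count} proves Theorems \ref{A}--\ref{C} and Corollary \ref{D}, and Section \ref{sec:ex} proves Theorem \ref{E}.

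The shortening moves in Proposition \ref{prop:short} are those of \cite[Section 3]{CCN}; see also \cite{DF}. Proposition \ref{prop:rigid} is a geometric version of their combinatorial reduction and shift equations. We prove both in the form we need. Renewal equations over a symbolic coding were applied to orbit counting by Lalley \cite{La}, and the finite-state nature of differences of word lengths is used by Calegari and Fujiwara \cite{CF}. Non-expansiveness is a standard tool in min-plus algebra and weak KAM theory.

\section{Preliminaries}\label{sec:prelim}

Until Section \ref{sec:ex}, $G$ and $X$ are as in Theorem \ref{A}. Triangles in $X$ are $\delta$-thin, the orbit $Go$ is $D$-dense, and $K_r$ is the closed $r$-ball about $o$. We fix a count $Z$ and speak of the \emph{element case} or the \emph{class case}. The class case with $k=1$ is the \emph{square case}. We write $\lambda$ for the length in use. Note that $l_X\le l_o\le l_X+2D$. Implied constants may depend on the action and on $n$.

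\begin{definition}
A \emph{form} is a word $W=Y_1\cdots Y_{2m}$, not necessarily reduced, in which each of $m$ unknowns occurs twice, with exponents $\pm1$. Forms are taken up to renaming and inverting the unknowns. Gluing the sides of a $2m$-gon according to $W$ gives a closed surface containing a graph. We require the surface to have genus $n$, and to be orientable exactly when the sign is $+$.

The \emph{corner} $j\in\Z/2m$ of the polygon lies between $Y_j$ and $Y_{j+1}$. The valence of a vertex of the graph is the number of corners over it. The vertex under corner $0$ is the \emph{root}.
\end{definition}

A form is \emph{admissible} if every vertex, other than the root in the element case, has valence at least $3$. The graph has $m+1-k$ vertices, so an admissible form has $m\le3k-1$ in the element case and $m\le 3k-3$ in the class case. It is \emph{maximal} if equality holds. This means that all vertices are trivalent, except for a univalent root in the element case. Maximal forms exist, as one sees by splitting vertices. Their number is $\mathcal N^\pm_{\rm pre}(n)$ in the element case and $2m\,\mathfrak M^\pm_n$ in the class case. For maximal forms $m\ge2$ and $\alpha=m-1$. The square case is an exception to this paragraph: there we declare $YY$, with $m=1$, to be the only admissible form, and we call it maximal.

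\begin{definition}
A \emph{substitution} is a tuple $\x=(x_1,\dots,x_m)\in G^m$ of values for the unknowns. The identity is allowed. Let $y_j$ be the resulting value of $Y_j$, and put $g_j=y_1\cdots y_j$ and $W(\x)=g_{2m}$. The \emph{value} of $(W,\x)$ is $W(\x)$ in the element case and its class in the class case. With $\|\x\|=\sum_e|x_e|$, the \emph{defect} is
\[
\Delta(\x)=2\|\x\|-\lambda(\text{value})\ge0.
\]
\end{definition}

Since $W$ is the boundary loop of the surface with a disc removed, the elements $W(\x)$ are exactly those of genus at most $n$.

Choose unit speed geodesics $\gamma_e$ from $o$ to $x_eo$, and elements $x_e(s)\in G$ with $d(x_e(s)o,\gamma_e(s))\le D$. The \emph{path} $p$ of $(W,\x)$ passes through $g_0o,\dots,g_{2m}o$. Its $j$th side is a translate of the geodesic $\gamma_e$ belonging to $Y_j$, possibly reversed. In the class case we extend $p$ to a bi-infinite path by $g_{j+2m}=W(\x)g_j$, and index its sides and corners by $\Z$. An \emph{inner} corner is one that is not an endpoint of $p$.

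\begin{lemma}\label{lem:double}
In the class case we may assume that $\lambda([g])=\min_z d(z,\iota gz)$, where $\iota$ is an isometry of $X$ that fixes $o$ and commutes with $G$.
\end{lemma}

\begin{proof}
For $l_X$ take $\iota=\mathrm{id}$. For $l_o$ replace $X$ by two copies of $X$ glued along $Go$, and let $\iota$ swap them. The action remains geometric, and $|\cdot|$ is unchanged. For $z$ in the first copy,
\[
d(z,\iota gz)=\min_{u\in G}\,[d(z,uo)+d(uo,gz)]\ge\min_{u\in G}d(uo,guo),
\]
because $d(z,uo)=d(gz,guo)$. Equality holds for a suitable $z\in Go$.
\end{proof}

\subsection{Background on hyperbolicity}

A unit speed path is \emph{$C$-tight} if $d(p(s),p(t))\ge|s-t|-C$ for all $s,t$. We use the following standard facts; see \cite{BH,GH} for (H2) and (H3).

\begin{enumerate}[label=(H\arabic*)]
\item $\#\{g:|g|\le T\}\asymp e^{hT}$ \cite{Co}. By convolution, $\#\{\x\in G^m:\|\x\|\le T\}\asymp T^{m-1}e^{hT}$ for $T\ge1$.
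\item Two $C$-tight paths with nearby endpoints stay boundedly close at equal times. Uniform quasigeodesics with the same endpoints in $X\cup\partial X$ are at bounded Hausdorff distance. A path that is $C$-tight on a large enough scale is a uniform quasigeodesic. So is a concatenation of long enough geodesics with Gromov products at most $C$ at the inner corners, and any $j$ consecutive sides of it form an $O(j)$-tight path.
\item (Tree approximation.) For each $M$ there is $\delta_M$ with the following property. Given $t$, there is $C$ such that any concatenation of at most $M$ geodesics that is not $C$-tight has two sides containing segments of length $t$ that $\delta_M$-fellow travel, one of them possibly reversed.
\item For any finite generating set, the ShortLex normal forms are the labels of the paths from the initial state of a finite deterministic automaton \cite{Ep}. Subwords of normal forms are normal forms.
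\end{enumerate}

Let $E$ be the normal subgroup of elements with finite conjugacy class. It fixes $\partial X$ pointwise, so it is finite, and it contains every finite normal subgroup. Its elements move all points of $X$ by a bounded amount. We write $a\equiv a'$ for $Ea=Ea'$, and let $Q$ be the finite group $G/C_G(E)$.

\begin{theorem}[Yang {\cite[Theorem C]{Ya}}]\label{thm:yang}
There is $\epsilon_0$ with the following property. Say that a geodesic has an \emph{$f$-barrier} if it passes within $\epsilon_0$ of both $vo$ and $vfo$ for some $v\in G$. For every $f\in G$, the set of $g$ for which some geodesic $[o,go]$ has no $f$-barrier has growth rate less than $h$.
\end{theorem}

\begin{theorem}[Roblin {\cite[Th\'eor\`eme 4.1.1]{Ro}}]\label{thm:roblin}
Let $G$ and $X$ be as in the first sentence of Theorem \ref{C}, with Patterson--Sullivan density $(\mu_z)$. For all $z,z'\in X$, weakly on $\overline X\times\overline X$,
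\[
h\,\Theta_2\,e^{-hT}\sum_{d(z,gz')\le T}\delta_{gz'}\otimes\delta_{g^{-1}z}\longrightarrow\mu_z\otimes\mu_{z'}.
\]
\end{theorem}

\subsection{Almost periodic functions}

A \emph{Bohr almost periodic} function is a uniform limit of trigonometric polynomials. For such a function the suprema defining $\|\cdot\|_\infty$ and $\|\cdot\|_S$ equal the corresponding upper limits at $+\infty$. A function $f$ is \emph{asymptotically almost periodic} (AAP) if $f-c\to0$ at $+\infty$ for some Bohr almost periodic $c$. It follows that if each $f_i$ is AAP and $\limsup_{+\infty}|f-f_i|\to0$, then $f$ is AAP. By Fr\'echet's criterion \cite{Fr}, a bounded continuous function on $[0,\infty)$ is AAP if its translates $f(T+\cdot)$, $T\ge0$, are precompact for uniform convergence on $[0,\infty)$.

\section{Substitutions of bounded defect}\label{sec:eff}

\subsection{Existence and upper bounds}

\begin{proposition}\label{prop:short}
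There is $C_0$ such that every element, or class, of genus at most $n$ is the value of a pair $(W,\x)$ with $W$ admissible and $\Delta(\x)\le C_0$.
\end{proposition}

\begin{proof}
Consider first an element $g$. Among all pairs with $W(\x)=g$, choose one minimizing $\|\x\|$. This is possible because $\|\x\|$ takes finitely many values in any bounded range. Deleting a univalent vertex with its edge, or merging the two edges at a bivalent vertex, does not increase $\|\x\|$. Doing this away from the root, we may assume that $W$ is admissible. Let $t$ be a large constant. If $\Delta(\x)$ is large enough, (H3) gives two sides of $p$ with fellow travelling segments of length $t$. We shall contradict minimality.

Take two matched points on these segments, and subdivide the corresponding edges there using the elements $x_e(s)$. The word becomes $W_1W_2W_3$, where $W_2$ runs between the two points and so has a value of bounded length. Assign this value to a new unknown $Y$. Suppose that some unknown occurs exactly once in $W_2$. Solve $W_2=Y$ for it, and substitute the result in $W_1YW_3$. This cuts the polygon along a diagonal and reglues it along a side, so it preserves the surface and the value $g$. It decreases $\|\x\|$ by the length of the eliminated unknown, up to an error bounded independently of $t$. Hence every unknown that occurs exactly once in $W_2$ has bounded length. There are three cases.

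\emph{The two sides carry different unknowns.} Cut at the midpoints of the segments. The first unknown splits into two pieces of length at least $t/2-D$. Exactly one piece of the cut occurrence lies in $W_2$. The other occurrence lies entirely inside or entirely outside $W_2$. So one piece occurs exactly once in $W_2$, a contradiction.

\emph{The two sides are $x$ and $x$.} Cut at the midpoints, which have parameters $s,s'\ge t/2$ along $x$. Then $W_2$ contains the part $[s,|x|]$ of the first occurrence and the part $[0,s']$ of the second. The piece $[0,\min(s,s')]$ occurs exactly once, a contradiction.

\emph{The two sides are $x$ and $x^{-1}$.} Let $v$ be the value of the word between them. For any matched parameters $s,s'$ along $x$, the piece between $s$ and $s'$ occurs exactly once in $W_2$, so $|s-s'|$ is bounded. Hence $w_s=x(s)^{-1}xvx^{-1}x(s)$ has bounded length for all $s$ in an interval of length $t$. If $t$ is large, then $w_{s_1}=w_{s_2}$ for some $s_2>s_1+2D$. The element $\tilde x=x(s_1)x(s_2)^{-1}x$ is shorter than $x$ and satisfies $\tilde xv\tilde x^{-1}=xvx^{-1}$, a contradiction.

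For a class, apply this to a shortest representative. Then rotate the word and go on removing vertices of valence $1$ and $2$. The process stops at an admissible form.
\end{proof}

By (H1), a form in $m$ unknowns has $O(L^{m-1}e^{hL/2})$ substitutions of bounded defect whose values have length at most $L$. So, outside the square case and with $m$ now the maximal number of unknowns,
\begin{equation}\label{eq:lower-order}
\text{non-maximal forms and genera below $n$ contribute }O(L^{m-2}e^{hL/2}).
\end{equation}

\begin{lemma}\label{lem:many}
Let $W$ be maximal. If $C_0$ is large enough, then for large $T$ at least half of the substitutions with $\|\x\|\le T$ have $\Delta(\x)\le C_0$.
\end{lemma}

\begin{proof}
Fix $b$. By (H1), all entries are long for all but a proportion $o(1)$ of these substitutions. Suppose that the Gromov product at an inner corner $j$ exceeds $b$. If $Y_j$ and $Y_{j+1}$ involve different unknowns, then $y_{j+1}=vy'$, where $y_j$ determines $v$ up to $O(1)$ choices and $|y'|\le|y_{j+1}|-b+O(1)$. Otherwise $y_j=y_{j+1}=vy'v^{-1}$ with $|v|+|y'|\le|y_j|-b+O(1)$ and $|v|=b+O(1)$. By (H1), either event has proportion $O(e^{-hb})$. Take $b$ large. The remaining substitutions have bounded defect by (H2). In the class case we use here that $\lambda$ is at least the stable translation length.
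\end{proof}

\subsection{Profiles}

\begin{definition}
For $x\in G$ put $P_x(z,z')=d(z,xz')-|x|$. The \emph{$r$-profile} $\pi_r(x)$ consists of the restriction of $P_x$ to $K_r\times K_r$ and the image of $x$ in $Q$. It lies in the product $\mathcal P_r$ of $Q$ with the space of functions that vanish at $(o,o)$ and are $1$-Lipschitz in each variable. This space is compact in the uniform topology.

A function on $G^m$ is \emph{local} if, for some $r$, it agrees with a continuous function of $\pi_r(\x)=(\pi_r(x_1),\dots,\pi_r(x_m))\in\mathcal P_r^m$ whenever all $|x_e|\ge r$.
\end{definition}

\begin{lemma}\label{lem:local}
For every form and every $C$, the function $\min(\Delta,C)$ is local.
\end{lemma}

\begin{proof}
Put
\[
\Delta_R(\x)=-\min\sum_{j=1}^{2m}P_{y_j}(z_{j-1},z_j),
\]
where $z_0,\dots,z_{2m}$ range over $K_R$, with $z_0=z_{2m}=o$ in the element case and $z_{2m}=\iota z_0$ in the class case. Since $P_{x^{-1}}(z,z')=P_x(z',z)$, this is a continuous function of $\pi_R(\x)$. Also, $2\|\x\|-\Delta_R(\x)$ is the least length of a broken geodesic through points $g_jz_j$, so $\Delta_R\le\Delta$. We claim that $\min(\Delta,C)=\min(\Delta_R,C)$ if $R$ is large and all entries are long enough.

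Suppose that the Gromov product at some inner corner $j$ is at least $C+\delta$. Take $z_j$ on $[o,y_{j+1}o]$ at distance $C+\delta$ from $o$, and take $o$ at all other corners. This gives $\Delta_R\ge C$, and the claim holds.

Otherwise $p$ is a uniform quasigeodesic. In the element case, $[o,W(\x)o]$ passes in order within a uniform distance $R$ of the corners, so $\Delta_R=\Delta$. In the class case put $g=W(\x)$ and let $z$ minimize $d(z,\iota gz)$. By minimality, the line $\bigcup_i(\iota g)^i[z,\iota gz]$ is geodesic on every subpath of length $\lambda([g])$. So it is a uniform quasigeodesic with the same endpoints as $p$. Choosing the points $g_jz_j$ on it, $\iota g$-periodically, again gives $\Delta_R=\Delta$.
\end{proof}

\section{Multiplicities}\label{sec:mult}

Fix $C_0$ as in Proposition \ref{prop:short} and Lemma \ref{lem:many}. Two further lower bounds on $C_0$, depending only on the action and on $n$, appear in Sections \ref{sec:squares} and \ref{sec:cat}. A substitution is \emph{efficient} if $\Delta\le C_0+1$. Let $\chi:\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,C_0]$ and to $0$ on $[C_0+1,\infty)$.

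Let $p,p'$ be the paths of two efficient substitutions with long entries and the same value. In the class case, translate $p'$ so that both are periodic under the same element $g$. They are uniformly tight, in the class case on every interval of one period. So they are uniform quasigeodesics with the same endpoints. Reparametrize $p'$ affinely so that it has the same domain, or the same period, as $p$. This changes its speed by a factor close to $1$. By (H2), after a shift of parameter in the class case,
\begin{equation}\label{eq:ft}
d(p(t),p'(t))\le R_0\quad\text{for all }t,
\end{equation}
for a constant $R_0$. In the class case one checks this on a single period.

\subsection{Generic substitutions}

\begin{definition}
A substitution is \emph{$N$-generic} if the following hold for every choice of the geodesics $\gamma_e$.
\begin{enumerate}[label=(G\arabic*)]
\item $|x_e|\ge100N$ for all $e$.
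\item If $u\in G$ and $d(u\gamma_e(s+t),\gamma_{e'}(s'\pm t))\le2R_0$ for $0\le t\le N$, then $e=e'$ and $u\in E$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:generic}
Let $N$ be a large enough constant multiple of $\log L$. Among the substitutions with $\|\x\|\le L/2+O(1)$, the number violating \textup{(G2)} is $O(L^{-2}e^{hL/2})$. The number violating \textup{(G1)} is $O(L^{m-2}e^{hL/2}\log L)$ if $m\ge2$, and is polynomial in $L$ if $m=1$.
\end{lemma}

\begin{proof}
The statement about (G1) follows from (H1). If (G2) fails, we cut the entries at no more than four points $x_e(s)$. This gives at most $m+4$ factors, of total length at most $L/2+O(1)$. We show that one factor, of length $\ell+O(1)$ with $\ell\in\{N/3,N\}$, has only $O(e^{(h-\eta)\ell})$ possible values once the others are given, where $\eta>0$ is fixed. By (H1) there are then $O(L^{m+3}e^{hL/2-\eta N/3})$ such substitutions, which suffices. Let $B=\{b\in G:|b|\le2R_0+2D\}$ and $\tau=|s-s'|$. Choose $D_0>0$ with $|B|^{1/D_0}\le e^{h/7}$.

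\emph{Case 1: $e\ne e'$, or the sign is $-$, or $\tau\ge N/3$.} Then two matched subsegments of length $N/3$ do not overlap. The corresponding factors satisfy $a'\in Ba^{\pm1}B$, so $a'$ has $O(1)$ possible values.

In the remaining cases $e=e'$ and the sign is $+$. Inverting $u$ if necessary, assume $s\le s'$. We use the factor $a=x_e(s)^{-1}x_e(s+N)$.

\emph{Case 2: $D_0\le\tau<N/3$.} Put $v_j=x_e(s+j\tau)$ for $0\le j\le J=\lfloor N/\tau\rfloor$. Then $v_{j+1}=uv_jb_j$ with $b_j\in B$. So $a$ is determined by the sequence $(b_j)$ and by the two elements $v_0^{-1}uv_0$ and $v_J^{-1}x_e(s+N)$, each of length at most $N/3+O(1)$. As $J\le N/D_0$, there are $O(e^{5hN/6})$ possibilities.

\emph{Case 3: $\tau<D_0$ and $u\notin E$.} Then $u$ moves each point of $[x_e(s)o,x_e(s+N)o]$ by at most a constant $R'$. Let $F=\{w\notin E:|w|\le R'+2\epsilon_0\}$. The elements $f$ with $f^{-1}Ff\cap F\ne\emptyset$ form finitely many cosets of centralizers of infinite index. By B.~H.~Neumann's covering lemma, some $f$ lies outside them. An $f$-barrier at $v$ would put both $v^{-1}uv$ and $f^{-1}v^{-1}uvf$ in $F$. So the geodesic has no $f$-barrier, and Theorem \ref{thm:yang} bounds the number of possible $a$.
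\end{proof}

From now on $N$ is as in this lemma, $L$ is large, and we say \emph{generic} for $N$-generic. Constants written $O(1)$ do not depend on $N$.

\subsection{Rigidity}

The square case is excluded until Section \ref{sec:squares}.

\begin{proposition}\label{prop:rigid}
There is $R_1$ with the following property. Let $(W,\x)$ and $(W',\x')$ be efficient generic substitutions in maximal forms, with the same value. Put $g=W(\x)$, and let $(g_j)$ and $(g'_j)$ be the corners of their paths, placed as in \eqref{eq:ft}. Then, after a shift of the indices of $(g'_j)$ in the class case:
\begin{enumerate}[font=\normalfont]
\item $W'=W$;
\item the elements $u_j=g_j^{-1}g'_j$ satisfy $|u_j|\le R_1$;
\item the coset $u_jE$ depends only on the vertex under corner $j$.
\end{enumerate}
In the class case, moreover, $C_G(g)=C_E(g)\times\langle g\rangle$.
\end{proposition}

\begin{proof}
Let $I_i$ be the parameter interval of side $i$ of $p$. If sides $i$ and $j$ carry the same unknown, they are translates $b_i\gamma_e$ and $b_j\gamma_e$, where $b_i\in\{g_{i-1},g_i\}$. Put $a_{ij}=b_jb_i^{-1}$. There is an isometry $\sigma_{ij}$ of $\R$, taking $I_i$ to $I_j$, with $a_{ij}p(t)=p(\sigma_{ij}t)$ on $I_i$. If $\sigma_{ij}$ takes corner $c$ to corner $\bar c$, then $a_{ij}=g_{\bar c}g_c^{-1}$. Call such $i,j$ \emph{opposite} if they differ modulo $2m$. Primes denote the same objects for $p'$. Two intervals \emph{overlap} if they share an interval of length $4N$. All sides have parameter length at least $50N$.

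\emph{Step 1. If $I_i$ overlaps $I'_{i'}$, and $j'$ is opposite to $i'$, then there is $j$ opposite to $i$ such that $a'_{i'j'}\equiv a_{ij}$ and $\sigma'_{i'j'}-\sigma_{ij}$ is a bounded constant.}

Write $a'$ and $\sigma'$ for $a'_{i'j'}$ and $\sigma'_{i'j'}$. Some interval $J\subset I_i\cap I'_{i'}$ of length $2N$ is mapped by $\sigma'$ into a single $I_j$. By \eqref{eq:ft}, $d(a'p(t),p(\sigma't))\le2R_0$ on $J$. By (G2), sides $i$ and $j$ carry the same unknown and $a'\equiv a_{ij}$. If they were not opposite, $a_{ij}$ would be a power of $g$, trivial in the element case. Then $a_{ij}^{-1}a'\in E$ would take the midpoint of a side of $p'$ to the midpoint of another side, which is too far. Finally, $p(\sigma_{ij}t)$ is boundedly close to $p(\sigma't)$ on $J$. So $\sigma'-\sigma_{ij}=O(1)$ on $J$, and the two slopes agree because $N$ is large.

\emph{Step 2. If $j$ is opposite to $i$, and $j_1$ to $i+1$, then $a_{ij}\not\equiv a_{i+1,j_1}$.}

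Otherwise the images of corner $i$ under $\sigma_{ij}$ and $\sigma_{i+1,j_1}$ would be at bounded distance, hence equal. But they represent the two other corners over a trivalent vertex.

\emph{Step 3: proof of \textup{(1)}.} By Steps 1 and 2, no side of $p'$ overlaps two consecutive sides of $p$. So each overlaps exactly one side of $p$. The same holds with $p$ and $p'$ exchanged. Overlap is therefore an order-preserving bijection, and after shifting indices it matches $I'_i$ with $I_i$. These share an interval of length at least $40N$. In Step 1 with $i'=i$, the intervals $I_j$ and $I'_{j'}$ then overlap, so $j=j'$. Thus $W$ and $W'$ pair the same sides with the same slopes, and $W=W'$.

\emph{Step 4: proof of \textup{(2)}.} Start at an inner corner $c$ and go around its vertex, using three maps $\sigma_{ij}$ that bring $c$ back to itself. Each map carries the side in use to a side at the next corner. We then switch to the other side at that corner, which reverses the direction in $\R$. After three steps we are back at the original side. So the product of the three slopes is $-1$, and the composition is the reflection of $\R$ in the parameter of $c$. The corresponding composition for $p'$ is the reflection in the parameter of corner $c$ of $p'$. By Step 1 the two reflections differ by $O(1)$, and so do their fixed points. Now \eqref{eq:ft} gives (2).

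\emph{Step 5: proof of \textup{(3)}.} If $\sigma_{ij}$ takes $c$ to $\bar c$, then
\[
g_{\bar c}u_{\bar c}u_c^{-1}g_c^{-1}=a'_{ij}\equiv a_{ij}=g_{\bar c}g_c^{-1},
\]
so $u_{\bar c}\equiv u_c$.

For the last statement let $z\in C_G(g)$, and apply the above to $p'=zp$. For some $r$, the element $z$ carries each side $i+r$ close to side $i$. By (G2), $z\equiv a_{i+r,i}$ for all $i$. Step 2 forces $2m\mid r$, so $z\in E\langle g\rangle$.
\end{proof}

\subsection{A local weight}

Let $W$ be maximal. Let $U(\x)$ be the set of families $(u_j)_{j\in\Z/2m}$ that satisfy (2) and (3), have $u_0=1$ in the element case, and are such that the elements $u_{j-1}^{-1}y_ju_j$ are the values of the $Y_j$ under a substitution $\x^u$. Put $b(\x)=1$ in the element case and $b(\x)=2m/|C_E(W(\x))|$ in the class case. Define
\[
M(\x)=b(\x)\sum_{u\in U(\x)}\chi(\Delta(\x^u)),\qquad
\omega(\x)=\frac{\chi(\Delta(\x))}{\max\{1,M(\x)\}}.
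\]
Clearly $\omega\asymp\chi\circ\Delta$.

\begin{lemma}
The function $\omega$ is local.
\end{lemma}

\begin{proof}
Suppose that the two occurrences of the unknown $e$ run from corner $c$ to $d$ and from $\bar c$ to $\bar d$. The condition for $\x^u$ to exist is that
\[
x_e^{-1}(u_{\bar c}u_c^{-1})x_e=u_{\bar d}u_d^{-1}\quad\text{for all }e.
\]
Since $u_{\bar c}u_c^{-1}\in E$, the set $U(\x)$ depends only on the images of the $x_e$ in $Q$. So does $b(\x)$. As $\x$ and $\x^u$ have the same value,
\begin{equation}\label{eq:gauge}
\Delta(\x^u)=\Delta(\x)+2\sum_eP_{x_e}(u_co,u_do).
\end{equation}
Now apply Lemma \ref{lem:local} with $C=C_0+1$.
\end{proof}

For $\psi:\R\to[0,1]$ vanishing on $[1,\infty)$, let $Z_\psi(L)$ be the sum of $\psi(\lambda-L)$ over all elements, or classes, of genus $n$. Put
\[
\Sigma_\psi(L)=\sum_{W\text{ maximal}}\ \sum_{\x\in G^m}\omega(\x)\,\psi\big(2\|\x\|-\Delta(\x)-L\big).
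\]

\begin{proposition}\label{prop:weight}
$Z_\psi(L)=\Sigma_\psi(L)+O(L^{m-2}e^{hL/2}\log L)$.
\end{proposition}

\begin{proof}
Call a value of length at most $L+1$ \emph{good} if every efficient pair $(W,\x)$ with this value and with $W$ admissible has $W$ maximal and $\x$ generic. By \eqref{eq:lower-order} and Lemma \ref{lem:generic}, the error term absorbs the values that are not good, the values of genus below $n$, and the non-generic substitutions. By Proposition \ref{prop:rigid}, any value has $O(1)$ generic efficient pairs with $W$ maximal. So it suffices to show that the weights of the pairs with a given good value add up to $1$.

Let $(W,\x)$ be an efficient one. We claim that $M(\x)$ equals the sum of $\chi(\Delta(\x'))$ over all pairs $(W',\x')$ with this value and $W'$ maximal. That sum is at least $1$ by Proposition \ref{prop:short}, so the claim suffices.

In the element case $u\mapsto\x^u$ is injective, and the claim is Proposition \ref{prop:rigid}. In the class case put $g=W(\x)$. Consider a maximal form together with a sequence $(g'_j)_{j\in\Z}$ such that $g'_{j+2m}=gg'_j$ and the increments of the sequence are an efficient substitution in the form. By Proposition \ref{prop:rigid}, these data are exactly the index shifts of the $(W,(g_ju_j))$ with $u\in U(\x)$ and $\x^u$ efficient. The shift and $u$ are unique, since the sides are long. Modulo left multiplication by $\langle g\rangle$ there are $2m$ shifts, and each pair $(W',\x')$ arises $[C_G(g):\langle g\rangle]=|C_E(g)|$ times. This proves the claim.
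\end{proof}

\subsection{Conjugacy classes of squares}\label{sec:squares}

In the square case a class has about $L$ efficient substitutions, so we need a different weight.

\begin{proposition}\label{prop:square}
For every large $H$ there is a local function $\omega$ on $G$ for which
\[
Z_\psi(L)=\tfrac2L\Sigma_\psi(L)+\big(O(1/H)+o(1)\big)L^{-1}e^{hL/2}.
\]
For sufficiently long $x$ it satisfies $\omega(x)\asymp\chi(\Delta(x))$, with constants independent of $H$.
\end{proposition}

\begin{proof}
Put $\theta(t)=\max\{0,1-|t|/H\}$ and $a_x(u)=\chi(\Delta(u^{-1}xu))$. Define
\[
S_x(t)=\sum_{|u|\le3H}a_x(u)\,\theta\big(t-P_x(o,uo)\big),\qquad
\rho(x)=a_x(1)\int_\R\frac{\theta(t)\,dt}{\max\{1,S_x(t)\}},
\]
\[
\omega(x)=\frac{|C_E(x^2)|}{\#\{\epsilon\in E:(\epsilon x)^2=x^2\}}\,\rho(x).
\]
This is local, because $\Delta(u^{-1}xu)=\Delta(x)+2P_x(uo,uo)$.

Let $x$ be long and of bounded defect, with path $p$. As in \eqref{eq:ft}, the points $uo$ with $a_x(u)>0$ lie within $O(1)$ of $p$. Conversely, an $x$-invariant line of minimal displacement stays within $O(1)$ of $p$. If $uo$ is within $D$ of that line, then $\Delta(u^{-1}xu)\le4D+O(\delta)$, so $a_x(u)=1$ provided $C_0$ was chosen large.

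On the support of $a_x$ choose $\tau(u)\in\R$ with $d(uo,p(\tau(u)))=O(1)$ and $\tau(xu)=\tau(u)+|x|$. The function $S(t)=\sum_ua_x(u)\theta(t-\tau(u))$ has period $|x|$, and $S\asymp H$ by the previous paragraph. Unfolding gives
\[
\sum_{v\in\langle x\rangle\backslash G}a_x(v)\int_\R\frac{\theta(t)\,dt}{S(t+\tau(v))}=\int_0^{|x|}\frac{S(t)}{S(t)}\,dt=|x|.
\]
If $v$ and $vu$ lie in the support and $|u|\le3H$, then
\[
P_{v^{-1}xv}(o,uo)=d(x^{-1}vo,vuo)-d(x^{-1}vo,vo)=\tau(vu)-\tau(v)+O(1).
\]
There are $O(H)$ such $u$, and $\theta$ is $1/H$-Lipschitz. Hence $S_{v^{-1}xv}(t)=S(t+\tau(v))+O(1)$ for $|t|\le H$. This gives $\omega\asymp\chi\circ\Delta$, and also
\begin{equation}\label{eq:unfold}
\sum_{v\in\langle x\rangle\backslash G}\rho(v^{-1}xv)=(1+O(1/H))\,|x|.
\end{equation}

Now let $x$ be efficient and generic, and put $g=x^2$. For $z\in C_G(g)$, applying \eqref{eq:ft} and (G2) to $p$ and $zp$ gives $z\in E\langle x\rangle$. So $[C_G(g):\langle g\rangle]=2|C_E(g)|$, and every square root of $g$ lies in $Ex$. Thus each $x'$ with $x'^2\in[g]$ can be written in exactly $2|C_E(g)|$ ways as $v^{-1}\epsilon xv$, with $(\epsilon x)^2=g$ and $v\in\langle g\rangle\backslash G$. Apply \eqref{eq:unfold} to each root $\epsilon x$, noting that $\langle g\rangle$ has index $2$ in $\langle\epsilon x\rangle$. We find that the sum of $\omega(x')$ over these $x'$ is $(1+O(1/H))|x|$.

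Classes with no generic efficient substitution, and classes shorter than $L-\sqrt L$, contribute $o(L^{-1}e^{hL/2})$ to both sides, by Lemma \ref{lem:generic} and (H1). For the others, $|x|=(1+o(1))L/2$.
\end{proof}

Together with (H1) and Lemma \ref{lem:many}, Propositions \ref{prop:weight} and \ref{prop:square} recover the estimate of \cite{CCN} in all cases:
\begin{equation}\label{eq:order}
Z(L)\asymp L^\alpha e^{hL/2}.
\end{equation}

\section{The distribution of profiles}\label{sec:prof}

\begin{proposition}\label{prop:aap}
For every $r$ and every $F\in C_c(\mathcal P_r\times\R)$, the function
\[
f(T)=e^{-hT}\sum_{x\in G}F(\pi_r(x),|x|-T)
\]
is AAP.
\end{proposition}

\begin{proof}
Take an automaton as in (H4), enlarged so that its state also records the image in $Q$ of the word read so far. We identify normal forms with elements of $G$. Let $R\ge r$ be large, and let $\mathcal K$ be the space of real functions on $K_R\times K_R$ that are $1$-Lipschitz in each variable, with the uniform metric. For $A,A'\in\mathcal K$ put
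\[
\tau(A)=A(o,o),\qquad (A\otimes A')(z,z')=\min_{z''\in K_R}[A(z,z'')+A'(z'',z')].
\]
By Arzel\`a--Ascoli, $\tau$ is proper. The product is associative and commutes with adding constants. Moreover
\begin{equation}\label{eq:nonexp}
|\tau(A\otimes A')-\tau(A)-\tau(A')|\le2R,\qquad \|A\otimes A''-A'\otimes A''\|\le\|A-A'\|.
\end{equation}

For a generator $s$ put $A_s(z,z')=d(z,sz')$. For a normal form $w=s_1\cdots s_j$ put $A_w=A_{s_1}\otimes\dots\otimes A_{s_j}$, the empty product being $d$. Then
\begin{equation}\label{eq:kernel}
A_w(z,z')=d(z,wz')\qquad\text{for }z,z'\in K_r.
\end{equation}
Indeed, $A_w(z,z')$ is the least length of a path from $z$ to $wz'$ that visits the balls $s_1\cdots s_iK_R$ in order. The centres of these balls form a uniform quasigeodesic. So if $R$ is large in terms of $r$, the geodesic $[z,wz']$ is such a path. In particular $\tau(A_w)=|w|$.

For a state $e$ with image $\bar e\in Q$, define $F_e\in C_c(\mathcal K)$ by
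\[
F_e(A)=F\big((A|_{K_r\times K_r}-\tau(A),\bar e),\tau(A)\big).
\]
Then put
\[
U_e(A)=e^{h\tau(A)}\sum_{w}F_{e\cdot w}(A\otimes A_w),
\]
where $w$ runs over the labels of paths from the state $e$, and $e\cdot w$ is the state reached. These labels are distinct normal forms. By \eqref{eq:nonexp}, a non-zero term has $|w|=-\tau(A)+O(1)$. So there are $O(e^{-h\tau(A)})$ non-zero terms, and $U_e$ is bounded. The same count and the second inequality in \eqref{eq:nonexp} show that $U_e$ is uniformly continuous on $\mathcal K$.

Choose $T_0\ge0$ so that $F(\cdot,t)=0$ for $t<-T_0$. For $t\ge0$, let $\mathcal S_t$ be the set of normal forms $v$ with $|v|\ge t$ whose proper prefixes $v'$ all have $|v'|<t$. If $T\ge T_0$, every normal form contributing to $f(T+t)$ has exactly one prefix in $\mathcal S_t$. Writing $e(v)$ for the state reached by $v$, we get from \eqref{eq:kernel} the renewal identity
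\[
f(T+t)=\sum_{v\in\mathcal S_t}e^{-h|v|}\,U_{e(v)}(A_v-t-T).
\]
Here $A_v-t$ lies in the compact set $\mathcal K_0=\{0\le\tau\le\max_s|s|\}$. Also $\sum_{v\in\mathcal S_t}e^{-h|v|}\le C$ by (H1), with $C$ independent of $t$. So for $T,T'\ge T_0$,
\[
\sup_{t\ge0}|f(T+t)-f(T'+t)|\le C\max_e\sup_{A\in\mathcal K_0}|U_e(A-T)-U_e(A-T')|.
\]
The functions $A\mapsto U_e(A-T)$ are uniformly bounded and equicontinuous, so they are precompact in $C(\mathcal K_0)$. Hence the translates of $f$ are precompact, and Fr\'echet's criterion applies.
\end{proof}

\begin{lemma}\label{lem:conv}
For $\Phi\in C_c(\mathcal P_r^m\times\R)$, the function
\[
f_\Phi(T)=T^{1-m}e^{-hT}\sum_{\x\in G^m}\Phi(\pi_r(\x),\|\x\|-T)
\]
is AAP. Suppose further that there is a finite measure $\nu$ on $\mathcal P_r$ such that, in Proposition \ref{prop:aap}, $f(T)\to\int F(P,t)e^{ht}\,d\nu\,dt$ for every $F$. Then
\[
f_\Phi(T)\longrightarrow\frac1{(m-1)!}\int\Phi(P,t)\,e^{ht}\,d\nu^{m}(P)\,dt.
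\]
\end{lemma}

\begin{proof}
By (H1), $|f_\Phi|=O(\|\Phi\|_\infty)$ for $\Phi$ supported in a fixed compact set. By Stone--Weierstrass and approximate identities, we may therefore assume that
\[
\Phi(P,t)=\phi_1(P_1)\cdots\phi_m(P_m)\,(\psi_1*\dots*\psi_m)(t)
\]
with $\phi_i\in C(\mathcal P_r)$ and $\psi_i\in C_c(\R)$. Then $f_\Phi(T)=T^{1-m}(f_1*\dots*f_m)(T)$, where $f_i$ is the function of Proposition \ref{prop:aap} for $F=\phi_i\psi_i$. Each $f_i$ is bounded and vanishes near $-\infty$.

Replace each $f_i$ by a trigonometric polynomial on $[0,\infty)$ that is eventually within $\varepsilon$ of it. This changes $f_\Phi$ by $O(\varepsilon)+o(1)$. The convolution of $m$ exponentials $e^{ia_jt}$ on $[0,\infty)$ equals $e^{iaT}T^{m-1}/(m-1)!$ if all $a_j=a$. Otherwise it is $O(T^{m-2})$, because two different exponentials have bounded convolution. Both statements follow.
\end{proof}

\section{Precise asymptotics}\label{sec:count}

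Choose $r$ so that $\omega$ and $\min(\Delta,C_0+1)$ are given by continuous functions on $\mathcal P_r^m$ when all $|x_e|\ge r$. We denote these functions by $\omega(P)$ and $\Delta(P)$. The remaining substitutions contribute $O(L^{m-2}e^{hL/2})$ to $\Sigma_\psi(L)$, and we ignore them.

\subsection{Counting in geodesic spaces}

\begin{proof}[Proof of Theorem \ref{A}]
For $0<\varepsilon<1$ let $\psi_\varepsilon:\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\varepsilon,\infty)$. Then
\begin{equation}\label{eq:sandwich}
Z(L)\le Z_{\psi_\varepsilon}(L)\le Z(L+\varepsilon).
\end{equation}
Let $z$ and $z_\varepsilon$ be $Z$ and $Z_{\psi_\varepsilon}$ divided by $L^\alpha e^{hL/2}$.

If $\psi$ is continuous with compact support, apply Lemma \ref{lem:conv} with $T=L/2$ and $\Phi(P,t)=\omega(P)\psi(2t-\Delta(P))$. With Proposition \ref{prop:weight}, or with Proposition \ref{prop:square} as $H\to\infty$, this shows that $Z_\psi(L)/(L^\alpha e^{hL/2})$ is AAP. By \eqref{eq:order}, cutting off $\psi_\varepsilon$ below $-t$ changes $z_\varepsilon$ by $O(e^{-ht/2})$ for large $L$. So $z_\varepsilon$ is AAP. Let $c_\varepsilon$ be its almost periodic part. By \eqref{eq:order}, it lies between two positive constants independent of $\varepsilon$.

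Since $\int_L^{L+1}[Z(t+\varepsilon)-Z(t)]\,dt\le\varepsilon Z(L+2)$, we have $\int_L^{L+1}|z_\varepsilon-z|=O(\varepsilon)$. Hence $\|c_\varepsilon-c_{\varepsilon'}\|_S=O(\varepsilon+\varepsilon')$. The limit $c$ of the $c_\varepsilon$ in this complete norm has the required properties.
\end{proof}

\subsection{Counting in Cayley graphs}

Let $X$ be a Cayley graph. If $l_X([g])\ge1$, a shortest segment $[z,gz]$ contains a vertex, and so $l_X([g])=l_o([g])$. We may therefore take $\iota=\mathrm{id}$.

\begin{lemma}\label{lem:periodic}
There are $q\ge1$ and $\eta>0$, depending only on $X$, with the following property. For every large integer $r$, the map $\pi_r$ takes finitely many values $P$, and for each of them
\[
\#\{x:|x|=j,\ \pi_r(x)=P\}=e^{hj}\big(\beta_P(j)+O(e^{-\eta j})\big)
\]
with $\beta_P$ of period $q$.
\end{lemma}

\begin{proof}
Use normal forms for the given generating set. For $|x|\ge5r$ write the normal form of $x$ as $w_1w_2w_3$, with $|w_1|=|w_3|=2r$. By hyperbolicity there is $r_0$, independent of $r$, such that for $z,z'\in K_r$,
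\[
d(z,xz')=\min_{v,v'}\,[d(z,w_1v)+d(v,w_2v')+d(v',w_3z')],
\]
where $v,v'$ run over the vertices of $K_{r_0}$. Form the kernels $A_w$ of \eqref{eq:kernel} for the radius $r_0$, using only vertices. Then $\pi_r(x)$ is determined by $w_1$, $w_3$, the image of $w_2$ in $Q$, and the normalized kernel $A_{w_2}-\tau(A_{w_2})$.

Normalized kernels are bounded and integer valued, so there are finitely many. Triples consisting of a ShortLex state, an element of $Q$ and a normalized kernel can be updated letter by letter. They are the states of a finite automaton that does not depend on $r$. If $\mathsf M$ is its transition matrix, the count in the lemma is a fixed sum of entries of $\mathsf M^{j-4r}$. By (H1), $e^{-hj}\mathsf M^j$ is bounded. So the eigenvalues of $\mathsf M$ have modulus at most $e^h$, and those of modulus $e^h$ are semisimple. By Perron--Frobenius, the latter are $e^h$ times roots of unity. Let $q$ be a common order of these roots.
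\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Fix profiles $P=(P_1,\dots,P_m)$. Expand the $\beta_{P_i}$ in characters of $\Z/q$ and convolve, as in Lemma \ref{lem:conv}. The number of substitutions with these profiles and $\|\x\|=T$ is then
\[
e^{hT}\big(\beta(T)T^{m-1}+O(T^{m-2})\big),
\]
with $\beta$ of period $q$. Sum this over the integers $T\le(L+\Delta(P))/2$ and divide by $L^{m-1}e^{hL/2}$. The result is a function of $L$ of period $2q$, plus $O(1/L)$. Now multiply by $\omega(P)$ and sum over the finitely many $P$ and $W$. Apply Proposition \ref{prop:weight} with $\psi=1_{(-\infty,0]}$. In the square case apply Proposition \ref{prop:square} and let $H\to\infty$; this is allowed because $q$ does not depend on $H$. Positivity follows from \eqref{eq:order}.
\end{proof}

\subsection{Counting in \texorpdfstring{$\CAT$}{CAT(-1)} spaces}\label{sec:cat}

\begin{proof}[Proof of Theorem \ref{C}]
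We first measure classes by $l_X$, so that $\iota=\mathrm{id}$.

\emph{Existence of the limit.} Let $\beta_\xi$ be the Busemann function at $\xi$ that vanishes at $o$. In a $\CAT$ space, if $xo\to\xi$ and $x^{-1}o\to\eta$, then
\begin{equation}\label{eq:split}
P_x(z,z')\longrightarrow\beta_\xi(z)+\beta_\eta(z')
\end{equation}
locally uniformly; see for instance \cite{NS}. The subgroup $C_G(E)$ has finite index, so its lengths also generate a dense subgroup of $\R$. Apply Theorem \ref{thm:roblin} to it, with $z=o$ and $z'=vo$ for each coset representative $v$. With \eqref{eq:split}, this verifies the extra hypothesis of Lemma \ref{lem:conv}. So every $c_\varepsilon$ is constant, and \eqref{eq:sandwich} gives $Z(L)\sim cL^\alpha e^{hL/2}$. Outside the square case, integrating $e^{ht}$ over $t\le\Delta(P)/2$ gives
\begin{equation}\label{eq:constant}
c=\frac1{2^\alpha\,\alpha!\,h}\sum_{W\text{ maximal}}\int\omega\,e^{h\Delta/2}\,d\nu^m.
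\end{equation}

\emph{The constant.} Suppose $E=1$. Then $\nu$ is the image of $\mu\otimes\mu/\Theta_2$ under \eqref{eq:split}. So the integral in \eqref{eq:constant} is over assignments $\boldsymbol\xi$ of a boundary point to each half-edge. The three corners over a trivalent vertex correspond to the three pairs of half-edges there, and $\min_X(\beta_\xi+\beta_\eta)=-2(\xi|\eta)$. By the proof of Lemma \ref{lem:local}, we may therefore replace $\Delta$ by
\[
\Delta_\infty(\boldsymbol\xi)=2\sum_v\big[(\xi_v|\eta_v)+(\eta_v|\zeta_v)+(\zeta_v|\xi_v)\big],
\]
where $v$ runs over the $V$ trivalent vertices and $(\xi_v,\eta_v,\zeta_v)$ is the triple at $v$. Thus $e^{h\Delta_\infty/2}d\mu^{3V}$ is the product of $V$ copies of the invariant measure on triples.

A family $u\in U(\x)$ is now an element of $G^V$ with entries of length at most $R_1$. The right side of \eqref{eq:gauge} becomes $\Delta_\infty(u^{-1}\boldsymbol\xi)$. The action of $G$ on distinct triples is cocompact, so we may choose $C_0$ such that every $G^V$-orbit meets $\{\Delta_\infty\le C_0\}$. It is also proper, so we may then choose $R_1$ such that the bound on $u$ discards no non-zero term when $\Delta_\infty(\boldsymbol\xi)\le C_0+1$. It follows that
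\[
\sum_{u\in G^V}\omega(u^{-1}\boldsymbol\xi)=1/b,
\]
with $b=1$ for elements and $b=2m$ for classes. By unfolding, each integral in \eqref{eq:constant} equals $\Theta_1\Theta_3^{V}/\Theta_2^m$ for elements, where $\Theta_1$ comes from the root and $V=2k-1$. For classes it equals $\Theta_3^V/(2m\,\Theta_2^m)$, with $V=2k-2$. Summing over $W$ gives the stated formulas.

\emph{The length $l_o$.} Let $g^\pm$ be the endpoints of the axis of $g$. By \eqref{eq:split},
\[
d(z,gz)=l_X([g])+2(g^+|g^-)_z+o(1)\quad\text{as }l_X([g])\to\infty,
\]
uniformly for $z$ at bounded distance from the axis. An orbit point realizing $l_o$ is at bounded distance from the axis, so $l_o\ge l_X+2\kappa-o(1)$.

Given $\varepsilon>0$, choose $\xi,\eta$ with $(\xi|\eta)<\kappa+\varepsilon$, and choose $f_1o,f_2o$ close to them in $\overline X$. Suppose that an efficient path for $g$ has an $f_1^{-1}f_2$-barrier on one of its sides. Then a translate of the axis of $g$ passes within $O(1)$ of $f_1o$ and $f_2o$. The endpoints of this translate are close to $\xi$ and $\eta$, so $l_o\le l_X+2\kappa+3\varepsilon+o(1)$. By Theorem \ref{thm:yang} and (H1), this holds for all but $o(L^\alpha e^{hL/2})$ of the classes. Hence the count for $l_o$ at $L$ is asymptotic to the count for $l_X$ at $L-2\kappa$.
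\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Here $h=d-1$. Let $\mu$ be Lebesgue measure on the boundary of the ball model, where $e^{-(\xi|\eta)}=|\xi-\eta|/2$. The classical lattice point theorem gives
\[
\#\{g:|g|\le T\}\sim \frac{s_{d-1}e^{hT}}{2^h\,h\vol M}.
\]
Comparing with Theorem \ref{thm:roblin}, we get $\Theta_2=2^h\vol(T^1M)$.

Send a triple $(\xi,\eta,\zeta)$ to the line $(\xi,\eta)$ based at the foot of the perpendicular from $\zeta$. By M\"obius invariance we may compute the fibre measure at $(\xi,\eta)=(0,\infty)$ in the upper half-space. It is $2^h|\zeta|^{-h}d\zeta$, which projects to $2^hs_{d-2}\,ds$ with $s=\log|\zeta|$. So $\Theta_3=2^hs_{d-2}\Theta_2$, and
\[
\frac{\Theta_3^2}{\Theta_2^3}=\frac{2^hs_{d-2}^2}{\vol(T^1M)}.
\]
Finally, $\mathfrak M_n^+=\frac{2(6n-5)!}{12^n\,n!\,(3n-3)!}$ by \cite[Theorem 1.1]{BV}. Substitute these values in Theorem \ref{C}.
\end{proof}

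\section{Counterexamples}\label{sec:ex}

\subsection{A coefficient with no period}

\begin{proof}[Proof of Theorem \ref{E}(1)]
Let $\mathcal T$ be the Cayley tree of $F_2$, with lengths $1$ and $\sqrt2$ assigned to the two generators. Define a directed graph $\mathcal Y$ whose vertices are the vertices $v$ and the oriented edges $e$ of $\mathcal T$. It has an arc $e\to e'$ whenever $ee'$ is a path without backtracking. It also has \emph{connecting} arcs $v\to e$ when $e$ starts at $v$, and $e\to v$ when $e$ ends at $v$. Project $\mathcal Y$ to $\mathcal T$ by sending each $e$ to its midpoint. An arc whose projection has length $t$ is given length $t+1$ if it is connecting, and length $t$ otherwise.

Let $\langle t\rangle$ be the distance from $t$ to $\Z$. Give the torus $K=(\R/\Z)^2$ the invariant metric with norm $\frac14(\langle t_1\rangle+\langle t_2\rangle)$. Let $X$ be the flat $K$-bundle over $\mathcal Y$ whose transport along an arc of projected length $t$ is translation by $(t,\sqrt2t)$. Give it the length metric that is the $\ell^1$ product over each arc. Then $X$ is proper and geodesic, and $F_2$ acts geometrically. Put $o=(1,0)$.

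The distance $d(o,go)$ is the minimum, over edge paths from $1$ to $g$ in $\mathcal Y$, of the length plus the norm of the transport. Let $g\ne1$ have geodesic $e_1\cdots e_j$, of length $t$, in $\mathcal T$. The paths
\[
1\to e_1\to\dots\to e_j\to g\qquad\text{and}\qquad 1\leftarrow\bar e_1\leftarrow\dots\leftarrow\bar e_j\leftarrow g
\]
have length $t+2$ and transport $\pm(t,\sqrt2t)$. No arc joins $e_i$ to $\bar e_{i+1}$, or $\bar e_i$ to $e_{i+1}$. So any other path uses more than two connecting arcs or has a backtracking projection, and its length is at least $t+3$. Hence
\[
d(o,go)=\varphi(t),\qquad\text{where }\varphi(t)=t+2+\tfrac14\big(\langle t\rangle+\langle\sqrt2t\rangle\big).
\]
The stable lengths are therefore those of $\mathcal T$, which include $1$ and $\sqrt2$.

The map $\varphi$ is an increasing bi-Lipschitz homeomorphism of $\R$, so $Z_X(L)=Z_{\mathcal T}(\varphi^{-1}(L))$. By Theorem \ref{C} for $\mathcal T$, we get $Z_X(L)\sim c(L)L^\alpha e^{hL/2}$ with
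\[
c(L)=c_0\,e^{h(\varphi^{-1}(L)-L)/2},\qquad c_0>0.
\]
This function is Bohr almost periodic, because an $\varepsilon$-almost period of $\varphi-\mathrm{id}$ is an $O(\varepsilon)$-almost period of $\varphi^{-1}-\mathrm{id}$. So it is the function of Theorem \ref{A}, which is unique up to null sets. It is continuous and attains its maximum only at $L=2$, so it has no period.
\end{proof}

\subsection{A larger exponential rate}

\begin{proof}[Proof of Theorem \ref{E}(2)]
Let $G<\mathrm{PSL}_2(\Z)$ be generated by
\[
s=\begin{pmatrix}1&M\\0&1\end{pmatrix},\qquad t=\begin{pmatrix}1&0\\M&1\end{pmatrix},
\]
with $M$ large, and let $o=i$. Then $|g|=2\log\|g\|$ for the operator norm. By ping-pong on $\R^2$, the group is free on $s,t$, and a reduced word with syllable exponents $a_1,\dots,a_j$ has norm at least $\prod_i(M|a_i|-1)$. For large $M$ we have $\sum_{a\ne0}(M|a|-1)^{-7/5}<1$. So $\sum_ge^{-7|g|/10}$ converges, and $h\le7/10$.

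For integers $1\le a,b,c\le J$ with $a\ne c$, put $x=s^ats^b$ and $y=s^ct$. Then $[x,y]$ and $x^2y^2$ are conjugate to the cyclically reduced words
\[
ts^{b+c}ts^{-b}t^{-1}s^{-a}t^{-1}s^{a-c}\qquad\text{and}\qquad s^ats^{a+b}ts^{b+c}ts^ct.
\]
The first has orientable genus $1$. The second is not a square, since that would need $a=b+c$ and $a+b=c$, so it has non-orientable genus $2$. Each class arises from at most four triples $(a,b,c)$. Since $|s^a|\le2\log|a|+O(1)$, both words have length at most $8\log J+O(1)$. Taking $J\asymp e^{L/8}$ gives $\gtrsim e^{3L/8}$ classes of each kind with a representative of length at most $L$, and hence at least as many elements.
\end{proof}

\end{document}
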